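# The Sample Complexity of Data-Driven Stabilization: A Riccati Criterion and a Converse Small-Gain Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear systems can be stabilized from few trajectories. Let $\Gamma$ be the state-input covariance of the data, summed along one trajectory. Let $\mathcal J$ be the optimal linear quadratic cost with weight $\Gamma^{-1}$, which measures the smallest distribution shift between the data and a stable closed loop. For every linear system with $\Gamma\succ0$, the number of trajectories needed to design a linear time-invariant controller with a stability guarantee lies between two fixed powers of $\mathcal J$, up to factors polynomial in the dimension and the trajectory length. No other system-dependent constant appears, and the controller may have any order. The lower bound comes from a converse small-gain theorem: every method with a valid statistical guarantee returns, with high probability, controllers that satisfy a data-weighted small-gain condition. We also obtain upper and lower bounds under distributionally robust cost and risk constraints. As applications, we show that large unstable entropy per input forces exponential sample complexity, and we determine the minimax exponent for robustly coupled systems.

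**Index Terms.** Data-driven control, robust control, sample complexity, System Level Synthesis.

## I. Introduction

A controller designed from data runs on a plant that differs from the fitted model, and it may drive that plant into regions the data never visited. Robust designs guard against this distribution shift by bounding the model error and imposing a small-gain condition. This is the mechanism behind the doubly robust System Level Synthesis (SLS) of Micheli, Tsiamis and Lygeros [1], and behind the earlier designs [2]–[4]. These methods offer the same kind of guarantee: if a convex program is feasible, its solution works with high probability.

As noted in [1], the program may be infeasible. One then cannot tell whether the data are insufficient or the relaxation is conservative. There are good reasons to suspect the relaxation. Small gain protects against complex and dynamic errors, while the actual error is a constant real matrix. It also protects against every error in a ball, while a statistical guarantee may fail for some of them.

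The underlying question is how much data a given system demands from *any* method. Tsiamis et al. [5] showed that stabilization can require exponentially many samples, and asked when polynomially many suffice [5, Problem 1]. The lower bounds in [5], [6] concern static gains and specially constructed pairs of systems. To our knowledge, no condition was known to be both necessary and sufficient.

This paper gives such a condition for infinite-horizon, linear time-invariant (LTI) control. It makes three contributions.

**Characterization of hard systems:** The sample complexity of stabilization is polynomially equivalent to one number $\mathcal J$, obtained from one Riccati equation (Theorem 1). We assume neither open-loop stability, nor controllability, nor bounds on the system matrices. Adaptive experiments help only polynomially.

**Converse small-gain theorem:** The output of every valid method satisfies a small-gain inequality weighted by the data and the disturbance covariance (Theorem 2). The key step bounds the measure of the set of real gains that a feedback loop can tolerate, independently of the order of the loop.

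**Limits of doubly robust design:** With cost and Conditional Value-at-Risk (CVaR) constraints, a weighted SLS program works for unknown sub-Gaussian disturbances (Theorem 3). Up to a tolerance in the specification, no method improves on its sample size by a system-dependent factor (Theorem 4).

Section II sets up the problem. Section III states the characterization, and Sections IV and V supply its two directions. Section VI covers other experiments, Section VII gives two applications, and Section VIII concludes.

### A. Further related work

Upper bounds in terms of closed-loop norms or Riccati solutions appear in [2], [4], [8]. Weighting the small-gain condition by a confidence ellipsoid is due to [3], [4]; see [12] for an exact test of quadratic stabilization under bounded noise. Our sufficiency proof combines this idea with standard least-squares estimates [17], [23]. The main novelty is the converse, together with its reduction to $\mathcal J$.

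On the negative side, [7] studies the role of controller memory in co-stabilization. The works [9], [10] give local minimax bounds on the excess cost of learned controllers, and [11] takes a decision-theoretic view of such limits. Our question is when any stabilizing controller can first be guaranteed.

Several tools come from elsewhere. Khargonekar and Tannenbaum [13] treat an *interval* of stabilizing gains by conformal mapping. We need arbitrary sets of gains, and use a signed version of the Cauchy integral that Pommerenke [14] used for analytic capacity. Our instance-wise notion of complexity follows best-arm identification [15]. The quantity $\mathcal J$ is related to the coverage coefficients of offline reinforcement learning [16].

### B. Notation and preliminaries

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. The letters $c,C$ denote positive absolute constants that may change between occurrences.

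The *rate* of a real matrix series $\Psi(z)=\sum_{t\ge1}\Psi_tz^{-t}$ is $\limsup_t\|\Psi_t\|^{1/t}$. If the rate is below $\rho$, put
$$\|\Psi\|_{\infty,\rho}=\max_{|z|\ge\rho}\|\Psi(z)\|,\qquad \|\Psi\|_{2,\rho}^2=\sum_{t\ge1}\rho^{-2t}\|\Psi_t\|_F^2 .$$
The second quantity is the mean of $\|\Psi(z)\|_F^2$ on $|z|=\rho$. For $\Psi$ with $n$ columns, this fact and Cauchy–Schwarz give
$$\|\Psi\|_{2,\rho}^2\le n\|\Psi\|_{\infty,\rho}^2,\qquad \|\Psi(z)\|^2\le\frac{\rho^2}{|z|^2-\rho^2}\|\Psi\|_{2,\rho}^2\quad(|z|>\rho).\tag{1}$$

## II. Problem formulation

Consider the system
$$x_{t+1}=\theta y_t+H\xi_t,\qquad \theta=[A\ \ B],\quad y_t=(x_t,u_t),$$
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$ and $d=n+m$. Here $H=\Sigma^{1/2}$, and the disturbance covariance $\Sigma$ may be singular. The $\xi_t$ are i.i.d. and centered, have identity covariance, and satisfy $\mathbb E e^{v^\top\xi_t}\le e^{\sigma^2|v|^2/2}$ for all $v$. The constant $\sigma\ge1$ is known. An *instance* consists of $\theta$, $\Sigma$ and the law of $\xi_t$, all of which are unknown.

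**Assumption 1 (Data collection).** We observe $N$ independent trajectories of $T$ transitions, each starting at $x_0=0$. The inputs are $u_t=\sum_{s\le t}K^{\rm old}_{t,s}x_s+\omega_t$, with fixed gains and independent $\omega_t\sim\mathcal N(0,\Sigma_u)$. Define
$$V=\sum_{i=1}^N\sum_{t<T}y^i_t(y^i_t)^\top,\qquad \Gamma=\mathbb E V/N .$$
The instance under study has $\Gamma\succ0$.

The experiment is *open loop* if $K^{\rm old}=0$. We write $\Gamma_x$ for the state block of $\Gamma$. Throughout, $\Gamma$ refers to the true instance, even when other models are considered.

### A. System Level Synthesis

A *controller* is any causal LTI law $u_t=\sum_{s\le t}K_{t-s}x_s$. Its *response* on $\theta$ is the formal series
$$\Phi(z)=\begin{bmatrix}I\\K(z)\end{bmatrix}(zI-A-BK(z))^{-1}.$$
The responses of $\theta$ are exactly the strictly causal solutions of the affine equation
$$F(z)\Phi(z)=I,\qquad F(z)=[zI-A\ \ -B],\tag{2}$$
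and the controller is recovered as $K=\Phi_u\Phi_x^{-1}$ [18]. The response of the same controller on $\theta+\Delta$ is
$$\Phi'=\Phi(I-\Delta\Phi)^{-1}.\tag{3}$$

A controller *stabilizes* $\theta$ if its response has rate below one. For a static gain, the rate is the spectral radius of $A+BK$. Every internally stabilizing finite-order controller is stabilizing in this sense.

### B. Valid design methods

A *method* is a measurable, possibly randomized, map that takes the data and either returns a controller or abstains. It is *$\delta$-valid* for a requirement if, on every instance, the probability that it returns a controller violating the requirement is at most $\delta$. This is the form of the guarantee in [1], where infeasibility plays the role of abstention. A method *succeeds* on an instance if it returns a controller with probability at least $1/2$.

The *sample complexity of stabilization* $N^\star(\theta,\Sigma)$ is the least $N\ge1$ for which some method, $1/10$-valid for stability on all Gaussian instances, succeeds on the Gaussian instance $(\theta,\Sigma)$.

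**Remark 1.** The method in this definition may be tailored to $(\theta,\Sigma)$, and its running time is unrestricted. Our lower bounds use validity only on a statistical neighborhood of $\theta$. They are therefore also local minimax bounds for methods that never abstain.

### C. Measuring the distribution shift

With the convention $\inf\emptyset=\infty$, define
$$\mathcal J_\rho=\inf\big\{\|\Gamma^{-1/2}\Phi H\|_{2,\rho}^2:\ \Phi\text{ a response of }\theta\text{ with rate}<\rho\big\},\qquad \mathcal J=\mathcal J_1 .$$
Thus $\mathcal J=\min_K\operatorname{tr}(\Gamma^{-1}\Gamma_K)$, where $\Gamma_K$ is the stationary covariance of $y_t$ under a stabilizing controller $K$.

The function $\rho\mapsto\mathcal J_\rho$ is nonincreasing. It is finite exactly when $(A/\rho,B/\rho)$ is stabilizable. It is then attained by a static linear quadratic regulator (LQR) gain and equals $\rho^{-2}\operatorname{tr}(P\Sigma)$, where $P\succ0$ solves the Riccati equation
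$$x^\top Px=\min_u\ y^\top\big(\Gamma^{-1}+\rho^{-2}\theta^\top P\theta\big)y,\qquad y=(x,u).\tag{4}$$

We also use the margin in the Hautus test on the unit circle,
$$\tau=\min\Big\{1,\ \min\big\{|q^*F(z)\Gamma^{1/2}|:\ |z|=1,\ q\in\mathbb C^n,\ q^*\Gamma_xq=1\big\}\Big\}.\tag{5}$$
It is positive for stabilizable systems.

## III. Characterization of the sample complexity

If $(A,B)$ is not stabilizable, then $N^\star=\mathcal J=\infty$. We assume stabilizability in the rest of this section.

**Theorem 1 (Riccati criterion).** Under Assumption 1,
$$\frac{c\,\mathcal J^{1/7}}{(dT)^2}\ \le\ N^\star\ \le\ C(dT)^2(1+\mathcal J)^2,\tag{6}$$
and
$$\frac{c\,\tau^4\mathcal J}{d^7}\ \le\ N^\star\ \le\ \frac{Cd^2(1+\mathcal J)}{\tau}.\tag{7}$$
One method attains the upper bounds on all instances. It returns a static gain obtained from a linear matrix inequality (LMI).

*Proof.* We use Lemmas 1–3 below, Corollary 1 and Theorem 3. Put $\epsilon=\tau/(80n)$.

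By (1) and Lemma 1, the static gain attaining $\mathcal J_{1-\epsilon}$ satisfies
$$\|\Gamma^{-1/2}\Phi H\|_{\infty,1}^2\le \mathcal J_{1-\epsilon}/\epsilon\le 320\,n\mathcal J/\tau .\tag{8}$$
Theorem 3, applied to stability alone, gives the upper bound in (7). Lemma 2 turns it into the upper bound in (6).

Now let $N=N^\star$. Lemma 1, inequality (1) and Corollary 1 with $G=0$ give
$$\mathcal J\le\mathcal J_{1-\epsilon}\le4\mathcal J_{1+\epsilon}\le Cnd^2N\epsilon^{-4}\le Cd^7N\tau^{-4}.$$
This is the lower bound in (7).

It remains to bound $1/\tau$ in terms of $N$. If $\tau\le1/(2T)$, apply Lemma 3 with $\nu=1/(75T\sqrt N)$, and apply Corollary 1 to the resulting model with $\nu/3$ in place of $\epsilon$. We get $1/(6T\tau)\le Cd\sqrt N\nu^{-2}$, that is,
$$1/\tau\le CdT^3N^{3/2}.$$
This also holds trivially if $\tau>1/(2T)$. Hence
$$\mathcal J\le Cd^{11}T^{12}N^7,\tag{9}$$
which implies the lower bound in (6). ∎

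For trajectories of polynomial length, a family of systems therefore has polynomial sample complexity **if and only if** $\mathcal J$ is polynomially bounded. When $\tau$ is bounded away from zero, $N^\star$ and $1+\mathcal J$ agree up to dimension factors.

The converse of Section IV controls responses only on circles of radius larger than one. The following lemmas close this gap. Either the radius has little effect, or the system has a nearly uncontrollable mode that a statistically invisible perturbation can push outward.

**Lemma 1 (Changing the radius).** For $\epsilon=\tau/(80n)$, we have $\mathcal J_{1-\epsilon}\le4\mathcal J_{1+\epsilon}$.

**Lemma 2 (Marginal modes are excited by the disturbance).** If $\tau\le1/(2T)$, every minimizer $(z,q)$ in (5) has $|Hq|\ge1/(2T)$. In all cases, $1/\tau\le8T^2(1+\mathcal J)$.

**Lemma 3 (Pushing a marginal mode outward).** Suppose $\tau\le1/(2T)$ and $0<\nu\le1$. There is a real matrix $G$ with $\|G\|_F\le3T\nu$ such that every response $\Phi$ of $\theta+HG\Gamma^{-1/2}$ with rate below one satisfies
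$$\|\Gamma^{-1/2}\Phi H\|_{\infty,1+\nu/3}\ge\frac1{6T\tau}.$$

**Remark 2.** No single power of $\mathcal J$ can replace (6). Take scalar systems with open-loop data, $\Sigma=\Sigma_u=1$, $T=2$ and small $\nu>0$. For $\theta=[2\ \ \nu]$, (7) gives $N^\star\asymp\mathcal J\asymp\nu^{-2}$. For $\theta=[1-\nu\ \ 0]$, we have $\mathcal J\asymp1/\nu$. A valid method must distinguish this system from the unstabilizable $[1\ \ 0]$, so $N^\star\asymp\mathcal J^2$.

## IV. Necessity of the small-gain condition

In this section the disturbance is Gaussian and the experiment is arbitrary. It consists of finitely many trajectories of fixed lengths, with inputs chosen by any causal randomized rule. Fix $\bar V\succ0$ with $\mathbb E_\theta V\preceq\bar V$, and write
$$\theta_G=\theta+HG\bar V^{-1/2}.$$
For $0<\rho<\rho'$, put $\Lambda=(\rho'+\rho)/(\rho'-\rho)$.

**Theorem 2 (Converse small-gain theorem).** Let $r>0$. Suppose a method is $\delta$-valid for the requirement "rate below $\rho$" on all $\theta_G$ with $\|G\|_F\le2r$. Fix $G$ with $\|G\|_F\le r$, and let the data be generated by $\theta$. Then, with probability at least $1-\frac{10}3(\delta+r)$, the method either abstains or returns a controller whose response $\Phi$ on $\theta_G$ has rate below $\rho$ and satisfies
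$$\|\bar V^{-1/2}\Phi H\|_{\infty,\rho'}\le1600\,d\Lambda^2/r .\tag{10}$$

*Proof.* Let $\Pi$ be the orthogonal projector onto the range of $H$. Replacing $\theta$ by $\theta_{G'}$ shifts the conditional mean of each standardized innovation by $\Pi G'\bar V^{-1/2}y_t$. The chain rule for the Kullback–Leibler divergence gives
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta_{G'}})=\tfrac12\,\mathbb E_\theta\sum_{i,t}|\Pi G'\bar V^{-1/2}y^i_t|^2\le\tfrac12\|G'\|_F^2 .$$
Fix $G'$ with $\|G'\|_F\le2r$. By Pinsker's inequality, the $\mathbb P_\theta$-probability of returning a controller that fails on $\theta_{G'}$ is at most $p=\delta+r$.

Let $\mathcal E$ be the event that a controller is returned and has rate below $\rho$ on $\theta_G$. Put $\Psi=\bar V^{-1/2}\Phi H$. Lemma 5 below, with $k=\Lambda$, shows that for all real unit vectors $a,b$,
$$\mathbb P_\theta\big(\mathcal E,\ \|b^\top\Psi a\|_{\infty,\rho'}\ge2\Lambda^2/r\big)\le2p .\tag{11}$$

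Draw $a,b$ uniformly from their unit spheres, independently of each other and of the data. A coordinate of a uniform unit vector in $\mathbb R^j$ has modulus below $1/(20\sqrt j)$ with probability at most $1/20$. Apply this twice to whichever of the real and imaginary parts of a complex matrix $X$ has larger norm. It follows that $|b^\top Xa|\ge\|X\|/(800d)$ with probability at least $9/10$.

Averaging (11) over $a,b$ now shows that $\mathcal E$ occurs and (10) fails with probability at most $20p/9$. A controller is returned outside $\mathcal E$ with probability at most $p$. The sum is below $10p/3$. ∎

Take $\rho=1$, $\delta=1/10$, $r=1/25$ and $\bar V=N\Gamma$. The exceptional probability is then at most $7/15<1/2$, which proves the next statement.

**Corollary 1.** Suppose $\mathbb E_\theta V\preceq N\Gamma$, and a method that is $1/10$-valid for stability succeeds on $\theta$. Let $\|G\|_F\le1/(25\sqrt N)$ and $0<\epsilon\le1$. Then $\theta+HG\Gamma^{-1/2}$ has a response with rate below one and
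$$\|\Gamma^{-1/2}\Phi H\|_{\infty,1+\epsilon}\le Cd\sqrt N/\epsilon^2 .$$

Validity does not say that any returned controller stabilizes a whole interval of models. A controller of high order may fail on a very irregular set. The next lemma handles every such set.

**Lemma 4 (Measure of the tolerated gains).** Let $f$ be holomorphic in the unit disc with $f(0)=0$. Let $S$ be the set of real $s$ for which $1-sf$ has no zero. If $|f(\zeta_0)|\ge R>0$, then
$$\int_{S\cap\{|s|>1/R\}}\frac{ds}{|s|+1/R}\le2\log\frac{1+|\zeta_0|}{1-|\zeta_0|}.$$

**Lemma 5 (Random controllers).** Suppose that, on an event $\mathcal E$, a random controller has a response $\Phi$ on $\theta_G$ with rate below $\rho$. Let $a,b$ be real unit vectors. Assume that for each $|s|\le r$,
$$\mathbb P\big(\mathcal E,\ \text{its rate on }\theta_{G+sab^\top}\text{ is at least }\rho\big)\le p .$$
Then, for every $k>1$,
$$\mathbb P\big(\mathcal E,\ \|b^\top\bar V^{-1/2}\Phi Ha\|_{\infty,\rho'}\ge2k\Lambda/r\big)\le p\,\frac{\log(k\Lambda)}{\log k}.$$

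## V. Convex formulation with cost and risk constraints

We return to Assumption 1 and add performance requirements. A *specification* $\mathcal S$ is a convex set of $d\times n$ series of rate below one with the following monotonicity property. If $\Psi'\in\mathcal S$, and $\Psi$ has rate below one with $\Psi\Psi^*\preceq\Psi'\Psi'^*$ on the unit circle, then $\Psi\in\mathcal S$.

For $\rho\le1$, a controller *meets* $(\rho,\mathcal S)$ if its response has rate below $\rho$ and $\Phi H\in\mathcal S$. Stability alone is the case where $\rho=1$ and $\mathcal S$ is unrestricted. Define
$$\gamma(\rho,\mathcal S)=\inf\big\{\|\Gamma^{-1/2}\Phi H\|_{\infty,\rho}:\ \text{the controller meets }(\rho,\mathcal S)\big\}.$$

Bounds on quadratic costs are specifications. So are bounds on the expectation or CVaR of a convex function of a stationary window $y_{0:k}$, taken in the worst case over all centered laws whose covariance is at most that of the window, as in moment-based robust control [19]. Indeed, these laws are the images, under a map linear in $\Phi H$, of centered sequences with covariance at most $I$. The worst case is therefore a supremum of convex functions, and it is monotone in the spectrum.

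Let $\hat\theta$ be the least-squares estimate, $\hat\Sigma$ the average outer product of its $NT$ residuals, and $\hat H=\hat\Sigma^{1/2}$. Fix a tolerance $\alpha\in(0,1]$. Put $\eta=\alpha/4$, $\ell=d+\log(1/\delta)$ and $\beta^2=C_1\sigma^2\ell$. Consider the convex feasibility problem
$$\begin{aligned}\text{find}\quad&\text{a response }\hat\Phi\text{ of }\hat\theta\text{ with rate}<\rho\\ \text{s.t.}\quad&(1-\eta)^2\hat\Phi\hat H\in\mathcal S,\qquad 2\beta\,\|V^{-1/2}\hat\Phi\hat H\|_{\infty,\rho}\le\eta .\end{aligned}\tag{12}$$
The method abstains if $N<C_0\sigma^4\ell/\eta^2$, if $V$ is singular, or if (12) is infeasible. Otherwise it returns the controller of any solution. Here $C_0,C_1$ are suitable absolute constants.

**Theorem 3 (Sufficiency).** This method is $\delta$-valid for the requirement that the rate be below $\rho$ and $(1-\alpha)\Phi H\in\mathcal S$. Moreover, if
$$N\ge C\sigma^4\alpha^{-2}(1+g^2)\,\ell,$$
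then with probability at least $1-\delta$, every controller that meets $(\rho,\mathcal S)$ and has $\|\Gamma^{-1/2}\Phi H\|_{\infty,\rho}\le g$ is feasible for (12). In particular, $C\sigma^4\alpha^{-2}(1+\gamma(\rho,\mathcal S)^2)\ell$ trajectories suffice.

In general, (12) is infinite-dimensional. For stability alone and static gains, the bounded real lemma turns it into one LMI of size $O(d)$, as in [4]. By (8), static gains suffice for Theorem 1.

The same coefficient $\gamma$ limits every other method.

**Theorem 4 (Necessity).** Let $\rho<\rho'\le1$ and $\delta\le(12d^2(1+\log\Lambda))^{-4}$. Suppose a method is $\delta$-valid for $(\rho,\mathcal S)$ on Gaussian instances, and succeeds on the Gaussian instance $(\theta,\Sigma)$ with $N$ trajectories. Then
$$N+d\ge c\,\Lambda^{-2}\,\gamma(\rho',\mathcal S)^2\log(1/\delta).$$

Fix the tolerances $\alpha$ and $\rho'/\rho$. Apart from additive terms of order $\ell$, Theorem 3 at rate $\rho'$ and Theorem 4 then differ by a factor of order $1+d/\log(1/\delta)$ for Gaussian noise. This factor does not depend on the system, the experiment or the specification.

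## VI. Extensions

In this section the disturbance is Gaussian, and $\Gamma$ and $\mathcal J$ refer to the open-loop experiment.

### A. Adaptive experiments

Let the inputs depend arbitrarily on all earlier data, as when the controller is redesigned between episodes. Suppose each trajectory obeys the energy budget of white excitation, $\mathbb E\sum_{t<T}u_t^\top\Sigma_u^{-1}u_t\le mT$.

For any $v$, we can write $v^\top y_t=a_t^\top\tilde u+b_t$. Here $a_t$ is deterministic, $\tilde u$ stacks the normalized inputs $\Sigma_u^{-1/2}u_s$, and $b_t$ is a fixed linear function of the disturbances. Thus
$$\mathbb E(v^\top y_t)^2\le2mT|a_t|^2+2\,\mathbb Eb_t^2,$$
while white excitation gives exactly $|a_t|^2+\mathbb Eb_t^2$. Hence $\mathbb EV\preceq2mTN\Gamma$. By Corollary 1, the lower bounds of Theorem 1 hold for all such experiments, with $2mTN$ in place of $N^\star$.

### B. A single trajectory

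Resets are unnecessary for the non-explosive systems considered in [5].

**Proposition 1.** Let $T>n$, and restrict attention to systems whose matrix $A$ has spectral radius at most one. Observe one open-loop trajectory of $NT$ transitions, and put $\mathcal L=d(n\log(2NT)+\log(1/\delta))$. Run (12) for stability alone with $\eta=1/4$ and $\beta^2=C_1n\mathcal L$, abstaining if $N<C_0n\mathcal L$. For suitable $C_0,C_1$, this method is $\delta$-valid. The feasibility statement of Theorem 3 holds when $N\ge Cn\mathcal L^2(1+g^2)$.

This gives the following answer to [5, Problem 1] in its single-trajectory setting. If $\mathcal J$ is polynomially bounded on a class for some polynomial $T>n$, then (8), Lemma 2 and Proposition 1 show that the class is stabilizable from polynomially many samples.

Conversely, suppose an algorithm uses one trajectory of length $T$ within the energy budget. Suppose it stabilizes, with probability at least $9/10$, each member $\theta$ of a class and each neighbor $\theta+HG\Gamma^{-1/2}$ with $\|G\|_F\le1$. Then (9) with $N=2mT$ gives $\mathcal J\le C(dT)^{19}$ on the class. Some neighborhood condition is unavoidable, because a class with one member needs no data.

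### C. Input-output models

Since $\Sigma$ may be singular, the results cover autoregressive models with exogenous inputs, using past inputs and outputs as the state. A perturbation $HG\bar V^{-1/2}$ changes only the unknown regression coefficients and preserves the shift structure. The lower bounds therefore apply to output feedback within this model class.

## VII. Examples

### A. Unstable entropy

Let $h(A)=\sum_i\log\max\{1,|\lambda_i(A)|\}$. The next result is a statistical analogue of the signal-to-noise limit for stabilization over a channel [20]. It applies however well controllable the system is.

**Corollary 2.** For open-loop data with $B\Sigma_uB^\top\preceq L\Sigma$,
$$e^{2(h(A)-1)/m}\le1+Cd^7LTN^\star .$$

The exponent cannot be improved. Let $A$ be $\lambda>1$ times the cyclic shift, with $B=e_1$, $\Sigma=I$, $\Sigma_u=1$ and $T=2$. Then $\Gamma\succeq I$, and the gain $u=-\lambda x_n$ has $\|\Phi\|_{\infty,1}\le2n\lambda^n$. Theorem 3 and Corollary 2 give $N^\star=\lambda^{2n}$ up to factors polynomial in $n$.

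### B. Robustly coupled systems

The class in [5] consists of controllable systems with controllability index $\kappa$, spectral radius at most one, and $\|A\|,\|B\|,\|H\|\le M$, where $M\ge1$. In orthonormal staircase coordinates, $A$ is block upper Hessenberg with $\kappa$ diagonal blocks, and only the first, square block $B_1$ of $B$ is nonzero. The system is *$\mu$-robustly coupled* if $B_1$ and all $A_{i+1,i}$ have full row rank with singular values at least $\mu$.

The lower bound in [5] has order $\mu^{-2\kappa}$, and the upper bound has a larger exponent and depends on $M$. Its authors ask for the correct exponent, and whether $M$ really matters. A dependence on the size of $A$ appears in [6], but for explosive systems, which lie outside this class.

**Corollary 3.** Consider learning a stabilizing static gain with probability $9/10$, uniformly over this class, from one trajectory with $\mathbb E|u_t|^2\le1$. A trajectory of length
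$$\operatorname{poly}(n,\log(M/\mu))\,(3M/\mu)^{2\kappa}$$
suffices. If $\kappa\ge2$, $n=2\kappa-1$ and $M\ge\max\{2,64\mu\}$, then length $(M/(32\mu))^{2\kappa}$ is necessary.

The exponent is thus $2\kappa$, and the base is $M/\mu$ up to an absolute constant.

## VIII. Conclusions

A linear system is hard to stabilize from data exactly when every stable closed loop is far from the data distribution, and one Riccati equation measures this distance. The weighted small-gain condition loses at most polynomially against any valid method. Given fixed tolerances in the rate and the specification, its loss is independent of the system.

We do not claim that the exponent $1/7$ in (6) is sharp. The lower bounds concern LTI controllers. They do not cover time-varying controllers, such as the finite-horizon policies of [1], or controllers that keep learning after deployment.

## References

[1] F. Micheli, A. Tsiamis, J. Lygeros, "Data-driven distributionally robust system level synthesis," arXiv:2405.18142, 2024.

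[2] S. Dean, H. Mania, N. Matni, B. Recht, S. Tu, "On the sample complexity of the linear quadratic regulator," *Found. Comput. Math.*, 2020.

[3] J. Umenberger, M. Ferizbegovic, T. B. Schön, H. Hjalmarsson, "Robust exploration in linear quadratic reinforcement learning," *NeurIPS*, 2019.

[4] L. Treven, S. Curi, M. Mutný, A. Krause, "Learning stabilizing controllers for unstable linear quadratic regulators from a single trajectory," arXiv:2006.11022, 2020.

[5] A. Tsiamis, I. Ziemann, M. Morari, N. Matni, G. J. Pappas, "Learning to control linear systems can be hard," *COLT*, 2022.

[6] X. Zeng, Z. Liu, Z. Du, N. Ozay, M. Sznaier, "On the hardness of learning to stabilize linear systems," *IEEE CDC*, 2023.

[7] X. Zeng, N. Ozay, M. Sznaier, "Benefits of linear dynamic state feedback in co-stabilization," arXiv:2609.23692, 2026.

[8] M. Simchowitz, D. J. Foster, "Naive exploration is optimal for online LQR," *ICML*, 2020.

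[9] B. D. Lee, I. Ziemann, A. Tsiamis, H. Sandberg, N. Matni, "The fundamental limitations of learning linear-quadratic regulators," arXiv:2303.15637, 2023.

[10] B. D. Lee, A. Tsiamis, N. Matni, M. Morari, J. Lygeros, "The fragility of learning LQG controllers," arXiv:2604.24442, 2026.

[11] J. He, F. Zhao, Y. Li, Y. Ju, F. Dörfler, H. Hjalmarsson, "Fundamental limitations of data-driven control: A statistical decision perspective," arXiv:2608.01098, 2026.

[12] H. J. van Waarde, M. K. Camlibel, M. Mesbahi, "From noisy data to feedback controllers: Nonconservative design via a matrix S-lemma," *IEEE Trans. Autom. Control*, 2022.

[13] P. P. Khargonekar, A. Tannenbaum, "Non-Euclidian metrics and the robust stabilization of systems with parameter uncertainty," *IEEE Trans. Autom. Control*, 1985.

[14] Ch. Pommerenke, "Über die analytische Kapazität," *Arch. Math.*, 1960.

[15] E. Kaufmann, O. Cappé, A. Garivier, "On the complexity of best-arm identification in multi-armed bandit models," *J. Mach. Learn. Res.*, 2016.

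[16] M. Uehara, W. Sun, "Pessimistic model-based offline reinforcement learning under partial coverage," *ICLR*, 2022.

[17] S. Tu, R. Frostig, M. Soltanolkotabi, "Learning from many trajectories," *J. Mach. Learn. Res.*, 2024.

[18] J. Anderson, J. C. Doyle, S. H. Low, N. Matni, "System level synthesis," *Annu. Rev. Control*, 2019.

[19] B. P. G. Van Parys, D. Kuhn, P. J. Goulart, M. Morari, "Distributionally robust control of constrained stochastic systems," *IEEE Trans. Autom. Control*, 2016.

[20] J. H. Braslavsky, R. H. Middleton, J. S. Freudenberg, "Feedback stabilization over signal-to-noise ratio constrained channels," *IEEE Trans. Autom. Control*, 2007.

[21] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[22] Y. Abbasi-Yadkori, D. Pál, C. Szepesvári, "Improved algorithms for linear stochastic bandits," *NeurIPS*, 2011.

[23] M. Simchowitz, H. Mania, S. Tu, M. I. Jordan, B. Recht, "Learning without mixing: Towards a sharp analysis of linear system identification," *COLT*, 2018.

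[24] M. Lachance, E. B. Saff, R. S. Varga, "Inequalities for polynomials with a prescribed zero," *Math. Z.*, 1979.

## Appendix

### A. Proof of Lemma 1

Put $\rho=1+\epsilon$ and $h=\tau/10$, so that $\epsilon=h/(8n)$. Let $P$ solve (4), and let $K$ be the optimal gain. The optimality conditions read
$$(\Gamma^{-1}+\rho^{-2}\theta^\top P\theta)\begin{bmatrix}I\\K\end{bmatrix}=\begin{bmatrix}P\\0\end{bmatrix}.$$

*Location of the closed-loop poles.* Let $(A+BK)x=\lambda x$ with $x\ne0$ and $\lambda\ne0$. Then $|\lambda|<\rho$. Put $y=(x,Kx)$ and $q=Px$, scaled so that $q^*\Gamma_xq=1$. The optimality conditions give
$$\Gamma^{-1}y=(q,0)-\rho^{-2}\lambda\theta^\top q .\tag{13}$$
Multiplying by $y^*$ yields $|\Gamma^{-1/2}y|^2=(1-|\lambda|^2/\rho^2)x^*q$. Since $x^*q=y^*(q,0)\le|\Gamma^{-1/2}y|$, we obtain
$$|\Gamma^{-1/2}y|\le1-|\lambda|^2/\rho^2 .$$
For $z=\rho^2/\bar\lambda$, equation (13) says $F(z)^*q=\bar z\,\Gamma^{-1}y$. Hence $|q^*F(z)\Gamma^{1/2}|\le|z|-|\lambda|$. Moving $z$ radially to the unit circle adds at most $|z|-1$, so
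$$\tau\le2|z|-|\lambda|-1 .$$
If $|\lambda|\ge1-h$, then $|z|\le(1+h)^2/(1-h)\le1+4h$, and so $\tau\le9h$. This is false. All eigenvalues $\lambda_i$ of $A+BK$ therefore have modulus below $1-h$.

*Comparison of the two circles.* Let $\Psi=\Gamma^{-1/2}\Phi H$ for this gain, and set
$$b(z)=\prod_{i=1}^n\frac{\rho(z-\lambda_i)}{\rho^2-\bar\lambda_iz}.$$
Then $b\Psi$ is holomorphic on $|z|\le\rho$, and $|b|=1$ on $|z|=\rho$. On the circle of radius $r=1-\epsilon$, the $i$-th factor has modulus at least
$$\frac{\rho(r-|\lambda_i|)}{\rho^2-r|\lambda_i|}=1-\frac{(\rho-r)(\rho+|\lambda_i|)}{\rho^2-r|\lambda_i|}\ge1-\frac{4\epsilon}h=1-\frac1{2n}.$$
Thus $|b|\ge1/2$ there. The circular means of $\|b\Psi\|_F^2$ increase with the radius, so
$$\mathcal J_r\le\|\Psi\|_{2,r}^2\le4\|\Psi\|_{2,\rho}^2=4\mathcal J_\rho .\qquad ∎$$

### B. Proof of Lemma 2

The second claim is immediate if $\tau>1/(2T)$, so assume $\tau\le1/(2T)$. The data satisfy
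$$q^*x_{t+1}=zq^*x_t-q^*F(z)y_t+q^*H\xi_t,\qquad x_0=0,$$
and $\sum_{t<T}\mathbb E|q^*F(z)y_t|^2=\tau^2$. Unroll the recursion. Independence of the disturbances and Cauchy–Schwarz give
$$(\mathbb E|q^*x_t|^2)^{1/2}\le\sqrt t\,(\tau+|Hq|).$$
Summing squares over $t<T$ yields $1\le T(\tau+|Hq|)$, which proves the first claim.

At $z'=(1+\tau)z$ we have $|q^*F(z')\Gamma^{1/2}|\le2\tau$. Let $\Phi$ attain $\mathcal J$. By (2) and (1),
$$\frac1{4T^2}\le|q^*H|^2=|q^*F(z')\Phi(z')H|^2\le4\tau^2\,\frac{\mathcal J}{2\tau}.$$
Hence $1/\tau\le8T^2\mathcal J$. ∎

### C. Proof of Lemma 3

Take a minimizer $(z,q)$ in (5). Let $W$ be the real $2\times n$ matrix whose rows are the real and imaginary parts of $q^*$. Define $E$ in the same way from $q^*F(z)$. If $O$ is the $2\times2$ rotation representing multiplication by $z$, then
$$W\theta=O[W\ \ 0]-E,\qquad\|E\Gamma^{1/2}\|_F=\tau,\qquad\|[W\ \ 0]\Gamma^{1/2}\|_F=1 .$$
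By Lemma 2, $s=\|WH\|\ge|Hq|/\sqrt2\ge1/(3T)$. Choose real unit vectors $a,b$ with $WHa=sb$, and put
$$G=\frac\nu s\,ab^\top O[W\ \ 0]\Gamma^{1/2},\qquad\theta'=\theta+HG\Gamma^{-1/2}.$$
Then $\|G\|_F\le3T\nu$, and
$$W\theta'=O'[W\ \ 0]-E,\qquad O'=(I+\nu bb^\top)O .$$

Since $\det O'=1+\nu$, the matrix $O'$ has an eigenvalue $z'$ with $|z'|\ge\sqrt{1+\nu}\ge1+\nu/3$. Let $v$ be a unit vector with $v^*O'=z'v^*$. Taking norms gives $|z'|^2=1+(2\nu+\nu^2)|v^*b|^2$, so $|v^*b|^2\ge1/3$.

Let $F'$ be the matrix in (2) for $\theta'$. We have $v^*WF'(z')=v^*E$. Every response $\Phi$ of $\theta'$ with rate below one therefore satisfies $v^*WH=v^*E\Phi(z')H$. Multiplying by $a$ gives
$$\frac1{6T}\le\frac s{\sqrt3}\le|v^*WHa|\le\tau\,\|\Gamma^{-1/2}\Phi(z')H\| .\qquad ∎$$

### D. Proof of Lemma 4

The function $f$ is nonconstant, so $S$ is closed by the open mapping theorem. It suffices to prove the bound for each compact $E\subset S\cap\{|s|>1/R\}$. Define
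$$\varphi(\zeta)=\int_E\operatorname{sign}(s)\,\frac{f(\zeta)}{sf(\zeta)-1}\,ds .$$
The denominator never vanishes, so $\varphi$ is holomorphic in the disc. Also $\varphi(0)=0$.

If $f(\zeta)$ is real, then so is $\varphi(\zeta)$. Otherwise, with $w=1/f(\zeta)$,
$$|\operatorname{Im}\varphi(\zeta)|\le\int_E\frac{|\operatorname{Im}w|}{|s-w|^2}\,ds<\pi .$$
Thus $e^{\varphi/2}$ has positive real part and equals one at the origin. The Schwarz lemma gives
$$\operatorname{Re}\varphi(\zeta_0)\le2\log\frac{1+|\zeta_0|}{1-|\zeta_0|}.$$

At $\zeta_0$, the integrand equals $|s|^{-1}(1-v)^{-1}$, where $v=1/(sf(\zeta_0))$ and $|v|\le1/(|s|R)<1$. Since $\operatorname{Re}(1-v)^{-1}\ge(1+|v|)^{-1}$, its real part is at least $1/(|s|+1/R)$. ∎

### E. Proof of Lemma 5

On $\mathcal E$, the function $f(\zeta)=b^\top\bar V^{-1/2}\Phi(\rho/\zeta)Ha$ is holomorphic in the disc and vanishes at zero. Suppose the controller also has rate below $\rho$ on $\theta_{G+sab^\top}$, and let $f_s$ be the corresponding function. By (3), $f_s=f+sf_sf$. Hence $(1+sf_s)(1-sf)=1$, and $s$ belongs to the set $S$ of Lemma 4.

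Put $R=2k\Lambda/r$. The measure $ds/(|s|+1/R)$ on $\{1/R<|s|\le r\}$ has mass $2\log((rR+1)/2)\ge2\log(k\Lambda)$. Draw $s$ from its normalization, independently of the controller.

On the event in the conclusion of the lemma, $|f(\zeta_0)|\ge R$ for some $|\zeta_0|\le\rho/\rho'$. By Lemma 4, the controller then fails at $s$ with conditional probability at least
$$1-\frac{\log\Lambda}{\log(k\Lambda)}=\frac{\log k}{\log(k\Lambda)}.$$
By Fubini's theorem, the probability that $\mathcal E$ occurs and the controller fails at $s$ is at most $p$. ∎

### F. Proof of Theorem 3

On an instance with singular $\Gamma$, the matrix $V$ is almost surely singular and the method abstains. Assume therefore that $\Gamma\succ0$ and $N\ge C_0\sigma^4\ell/\eta^2$.

*Step 1: estimation.* We show that, with probability at least $1-\delta$,
$$\tfrac12N\Gamma\preceq V\preceq2N\Gamma,\qquad(\hat\theta-\theta)V(\hat\theta-\theta)^\top\preceq\beta^2\Sigma,\qquad(1-\eta)\Sigma\preceq\hat\Sigma\preceq(1+\eta)\Sigma.\tag{14}$$

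For a unit vector $b$, the variable $b^\top\Gamma^{-1/2}y_t$ is linear in the disturbances and the exploration noise. It is thus sub-Gaussian, with variance proxy at most $\sigma^2$ times its variance. By the triangle inequality, $\sum_{t<T}(b^\top\Gamma^{-1/2}y_t)^2$ has sub-exponential norm at most $C\sigma^2$. Its mean is one. Bernstein's inequality across trajectories and a $1/4$-net [21, Ch. 2 and 4] give the first claim. The same argument gives $\|\Xi-I\|\le\eta/2$ for $\Xi=(NT)^{-1}\sum_{i,t}\xi^i_t(\xi^i_t)^\top$.

Let $Z=\sum_{i,t}\xi^i_t(y^i_t)^\top$. For unit vectors $a,b$, put $\tilde b=(N\Gamma)^{-1/2}b$. Successive conditioning gives, for every real $\lambda$,
$$\mathbb E\exp\big(\lambda a^\top Z\tilde b-\tfrac12\lambda^2\sigma^2\tilde b^\top V\tilde b\big)\le1 .$$
Hence $\mathbb P(a^\top Z\tilde b\ge x,\ V\preceq2N\Gamma)\le e^{-x^2/(4\sigma^2)}$. Nets for $a$ and $b$ give $\|ZV^{-1/2}\|\le\beta$. The other two claims in (14) follow, for large enough $C_0$, from
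$$\hat\theta-\theta=HZV^{-1},\qquad\hat\Sigma=H\big(\Xi-ZV^{-1}Z^\top/(NT)\big)H .$$

*Step 2: small gain.* Suppose $\Delta V\Delta^\top\preceq b^2D^2$ for a scalar $b>0$ and a symmetric $D\succeq0$. Then $\Delta=DGV^{-1/2}$ with $\|G\|\le b$. Let $\Phi$ have rate below $\rho$, put $\Psi=V^{-1/2}\Phi D$, and suppose $b\|\Psi\|_{\infty,\rho}\le\eta$. By (3),
$$\Phi'=\Phi+\Phi D(I-G\Psi)^{-1}GV^{-1/2}\Phi,\qquad\Phi'D=\Phi D(I-G\Psi)^{-1}.$$
So $\Phi'$ has rate below $\rho$, and $\Phi'D^2\Phi'^*\preceq(1-\eta)^{-2}\Phi D^2\Phi^*$ on $|z|\ge\rho$.

*Step 3: validity.* Assume (14), and let $\hat\Phi$ be any solution of (12). Apply Step 2 from $\hat\theta$ to $\theta$, with $D=\hat H$ and $b=2\beta$. The true response has rate below $\rho$, and
$$\Phi\Sigma\Phi^*\preceq(1-\eta)^{-4}\hat\Phi\hat\Sigma\hat\Phi^* .$$
By monotonicity, $(1-\eta)^4\Phi H\in\mathcal S$. Since $1-\alpha\le(1-\eta)^4$, validity follows.

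*Step 4: feasibility.* Assume (14), and take a controller as in the second claim. The sample size ensures $\beta\|V^{-1/2}\Phi H\|_{\infty,\rho}\le\beta g\sqrt{2/N}\le\eta/4$. Apply Step 2 from $\theta$ to $\hat\theta$, with $D=H$ and $b=\beta$. The response $\hat\Phi$ has rate below $\rho$, and
$$\hat\Phi\hat\Sigma\hat\Phi^*\preceq(1-\eta)^{-4}\Phi\Sigma\Phi^*\quad\text{on }|z|\ge\rho .$$
Since $(1-\eta)^{-2}<2$, both constraints in (12) hold. ∎

### G. Proof of Theorem 4

The method may ignore extra trajectories. At the price of the additive term $d$, we may therefore assume $N\ge Cd$. By (14), $V\preceq\bar V:=2N\Gamma$ then has probability at least $7/8$. Let $\mathcal E$ be the event that this holds and the method returns a controller meeting $(\rho,\mathcal S)$. We have $\mathbb P_\theta(\mathcal E)\ge1/2-1/8-\delta\ge1/3$.

*Change of measure.* Index all transitions by $t$, and put $g_t=\Pi G\bar V^{-1/2}y_t$. Under $\theta_G$, the squared likelihood ratio is
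$$\Big(\frac{d\mathbb P_\theta}{d\mathbb P_{\theta_G}}\Big)^2=\exp\Big(-2\sum g_t^\top\xi_t-2\sum|g_t|^2\Big)\exp\Big(\sum|g_t|^2\Big).$$
The first factor has mean one. On $\mathcal E$, the second is at most $e^{\|G\|_F^2}$. By Cauchy–Schwarz, every event $\mathcal F\subset\mathcal E$ satisfies
$$\mathbb P_\theta(\mathcal F)^2\le\mathbb P_{\theta_G}(\mathcal F)\,e^{\|G\|_F^2}.$$
Lemma 5 thus applies at $G=0$ with $r^2=\frac12\log(1/\delta)$ and $p=\delta^{1/4}$. Take $k=e$, $R=2e\Lambda/r$ and $\Psi=\bar V^{-1/2}\Phi H$. For all real unit vectors $a,b$,
$$\mathbb P_\theta\big(\mathcal E,\ \|b^\top\Psi a\|_{\infty,\rho'}\ge R\big)\le\frac1{12d^2}.\tag{15}$$

*Averaging.* Let $\mathcal E'\subset\mathcal E$ be the event that every entry of $\Psi$ has norm below $R$. By (15), $\mathbb P_\theta(\mathcal E')\ge1/4$. On $\mathcal E'$ we have $\|\Psi\|_{\infty,\rho'}\le dR$.

Put $\bar\Psi=\mathbb E[\Psi\mid\mathcal E']$, viewed as a continuous function on $|z|=\rho'$. A second use of (15) gives
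$$|b^\top\bar\Psi(z)a|\le R+\frac{4dR}{12d^2}\le\frac{4R}3 .$$
Separating real and imaginary parts yields $\|\bar\Psi(z)\|\le8R/3$.

By the strong law of large numbers in the space of continuous functions on this circle, some finite average of realizations from $\mathcal E'$ has norm at most $3R$. The corresponding average response satisfies (2) and has rate below $\rho$. It meets $\mathcal S$ by convexity. Hence
$$\gamma(\rho',\mathcal S)^2\le2N\cdot9R^2\le CN\Lambda^2/\log(1/\delta).\qquad ∎$$

### H. Proof of Proposition 1

*Growth.* Let $p_k$ be the remainder of $z^k$ modulo the characteristic polynomial of $A$. Write it in Newton form at the eigenvalues, which lie in the closed unit disc. The moduli of its coefficients then sum to at most $\sum_{j<n}\binom kj2^j\le(2k+1)^n$.

Put $\tilde B=[B\Sigma_u^{1/2}\ \ H]$. Since $T>n$, we have $|q^\top A^j\tilde B|^2\le q^\top\Gamma_xq$ for $j<n$. Using $A^k=p_k(A)$ gives $\mathbb EV\preceq(2NT)^{2n+2}\Gamma$. By Markov's inequality, with probability at least $1-\delta/4$,
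$$\log\det(I+\Gamma^{-1}V)\le C\mathcal L .\tag{16}$$

*Excitation.* Split the trajectory into $N$ blocks of length $T$. Let $V_j$ be the Gram matrix of the first $j$ blocks, and let $v_j$ minimize $v^\top V_{j-1}v$ subject to $v^\top\Gamma v=1$.

Given the past, $v_j^\top(V_j-V_{j-1})v_j=|g+b|^2$, where $b$ is fixed and $g$ is centered Gaussian with $\mathbb E|g|^2=1$. By symmetry and the Paley–Zygmund inequality, this is at least $1/2$ with conditional probability at least $1/24$. By Azuma's inequality, at least $N/48$ blocks have this property, with probability at least $1-\delta/4$.

Let $\lambda$ be the smallest eigenvalue of $\Gamma^{-1/2}V\Gamma^{-1/2}$. Each such block multiplies $\det(\Gamma+V_{j-1})$ by at least $1+1/(2+2\lambda)$. Together with (16), this gives $1+\lambda\ge cN/\mathcal L$. For large enough $C_0$, it follows that
$$V\succeq\max\{1,cN/\mathcal L\}\,\Gamma .$$

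*Estimation.* The self-normalized bound [22, Theorem 1] states that each row $Z_j$ of $Z=\sum_t\xi_ty_t^\top$ satisfies
$$Z_j(\Gamma+V)^{-1}Z_j^\top\le\log\det(I+\Gamma^{-1}V)+2\log(4n/\delta)$$
with probability at least $1-\delta/(4n)$. Since $V\succeq\Gamma$, we get $\|ZV^{-1/2}\|^2\le\beta^2$. Also $\|\Xi-I\|\le\eta/2$ with probability at least $1-\delta/4$. The last two claims of (14) follow as before. Steps 2–4 of Appendix F now apply, with $cN/\mathcal L$ in place of $N/2$. ∎

### I. Proof of Corollary 2

We may assume $N^\star<\infty$. Put $\rho=1+1/n$. Corollary 1 and (1) give $\mathcal J_\rho\le Cd^7N^\star$.

For open-loop data, $\Gamma=\operatorname{diag}(\Gamma_x,T\Sigma_u)$. Equation (4) becomes
$$P=\Gamma_x^{-1}+\rho^{-2}A^\top P^{1/2}(I+X)^{-1}P^{1/2}A,\qquad X=T\rho^{-2}P^{1/2}B\Sigma_uB^\top P^{1/2}.$$
Thus $P^{1/2}(A/\rho)P^{-1/2}$ equals $(I+X)^{1/2}$ times a contraction. By Weyl's inequality, any product of its eigenvalues has modulus at most $\det(I+X)^{1/2}$.

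Finally, $X$ has rank at most $m$, $\operatorname{tr}X\le LT\mathcal J_\rho$, and $\rho^n\le e$. Hence $e^{h(A)-1}\le(1+LT\mathcal J_\rho)^{m/2}$. ∎

### J. Proof of Corollary 3

*Upper bound.* Use $\Sigma_u=I/m$ and $T=n(n^2+1)$, and note that $m\le n$. Let $\mathcal R=[B\ \ AB\ \cdots\ A^{\kappa-1}B]$.

For a vector $q$, let $a_i$ be the largest norm of the first $i$ staircase blocks of $(A^\top)^jq$, over $0\le j\le\kappa-i$. Then $a_1\le|\mathcal R^\top q|/\mu$. The $i$-th block column of $A$ gives
$$a_{i+1}\le\Big(1+\frac{1+M}\mu\Big)a_i\le\frac{3M}\mu\,a_i .$$
Since $a_\kappa=|q|$, every $w$ with $|w|\le M$ can be reached from rest by an input block $v$ of length $\kappa$. This block is linear in $w$ and has $|v|\le(3M/\mu)^\kappa$.

By a lemma of Halász, whose sharp form is in [24], there is a polynomial $\chi$ of degree at most $n$ with $\chi(0)=1$, $\chi(1)=0$ and $|\chi|\le e^{2/n}$ on the unit disc. Taking real parts of its coefficients preserves these properties. Put
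$$p(\zeta)=\prod_{i=1}^n\chi(\lambda_i(A)^\kappa\zeta)=\sum_{j=0}^{n^2}p_j\zeta^j .$$
Its coefficients are real, $p_0=1$, and $\sum_jp_j^2\le e^4$. By the Cayley–Hamilton theorem, $\sum_jp_jA^{\kappa(n^2-j)}=0$.

The input blocks $v,p_1v,\dots,p_{n^2}v$ therefore take the system from rest to $w$ and back to rest within $T$ steps. Along this trajectory, $y_t=L_t\Sigma_u^{-1/2}u$ for a matrix $L_t$ with $L_tL_t^\top\preceq\Gamma$. Hence $y_t^\top\Gamma^{-1}y_t\le me^4|v|^2$.

The part of the trajectory starting at $w$ defines a finite response. For $\rho=1-1/T$, it shows that $\mathcal J_\rho\le CnmT(3M/\mu)^{2\kappa}$. By (1), the static gain attaining $\mathcal J_\rho$ has $\|\Gamma^{-1/2}\Phi H\|_{\infty,1}^2\le T\mathcal J_\rho$. Proposition 1 now gives the claim.

*Lower bound.* We use a sign-flip argument as in [5], on a different pair of systems. Put $\nu=16\mu$ and take block sizes $2,\dots,2,1$. Starting from $0\ne q_1\in\mathbb R^2$, define for $i<\kappa$
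$$A_{ii}=\frac M2\,\frac{q_i(q_i^\perp)^\top}{|q_i|^2},\qquad q_{i+1}^\top=\nu^{-1}q_i^\top(I-A_{ii}),$$
where $\perp$ denotes rotation by a right angle. Each $A_{ii}$ is nilpotent, and $|q_{i+1}|\ge\frac M{2\nu}|q_i|\ge2|q_i|$. Scale so that $|q_\kappa|=1$.

Complete $A$ to a block lower bidiagonal matrix by setting $A_{i+1,i}=\nu I$ for $i<\kappa-1$, $A_{\kappa,\kappa-1}=\nu q_\kappa^\top$ and $A_{\kappa\kappa}=1$. Let $B_1=\nu I$ and $H=MI$. This system belongs to the class, with coupling $\nu$.

The vector $q=(q_1,\dots,q_{\kappa-1},1)$ satisfies $q^\top A=q^\top$ and $|q|^2\le4/3$. Also $Ae_n=e_n$. Thus $U=I-2e_nq^\top$ commutes with $A$, and $U^2=I$, $\det U=-1$, $\|U\|\le4$.

The pair $(A,UB)$ is similar to $(A,B)$ through $U$. Its subdiagonal staircase blocks represent the maps that $A$ induces between successive quotients of the reachable subspaces. Their smallest singular values therefore change by a factor at most $\|U\|^2\le16$. The singular values of $UB$ lie in $[\nu/4,4\nu]\subset[\mu,M]$. So $(A,UB)$ also belongs to the class.

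For every static gain, $I-A-UBK=U(I-A-BK)$. The two determinants cannot both be positive, so no gain stabilizes both systems. Success with probability $9/10$ on both then requires total variation distance at least $4/5$ between the laws of the data. On the other hand,
$$\|UB-B\|=2\nu|q_1|\le M(32\mu/M)^\kappa,$$
so each transition contributes at most $\frac12(32\mu/M)^{2\kappa}$ to the Kullback–Leibler divergence. Pinsker's inequality completes the proof. ∎
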